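\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Relative fixed point properties of $\Aut(F_n)$ on $\CAT$ spaces of exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Helly's theorem gives fixed points for actions of $\Aut(F_n)$ on $\CAT$ spaces whose dimension is at most linear in $n$. We prove relative fixed point theorems in dimensions exponential in $n$. Let $n\geq 5$ and $2\leq k\leq n/2$. In any cellular isometric action of $\Aut(F_n)$ on a $\CAT$ complex with finitely many shapes and of dimension $d<2^{n-2k+1}$, the subgroup $\Aut(F_k)$ has a fixed point. For arbitrary isometric actions on complete $\CAT$ spaces of these dimensions we obtain an alternative. Either $\Aut(F_k)$ has almost fixed points, or a free group of Nielsen transformations has orbits of at least logarithmic growth, as it does on $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$. The proof turns exponentially many free factors into pairwise orthogonal lines.
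\end{abstract}

\section{Introduction}

Let $F_n=\langle x_1,\dots,x_n\rangle$ be a free group. Through its action on homology, $\Aut(F_n)$ acts without fixed points on the symmetric space $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$, which has dimension $n(n+1)/2-1$. In this action the Nielsen transformations are parabolic, and even the subgroup $\Aut(F_2)$ has no fixed point. In this article, we show that on a polyhedral complex $\Aut(F_2)$ must have a fixed point, unless the dimension is exponential in $n$.

As in Farb \cite{fa}, a \emph{$\CAT$ complex} is a $\CAT$ polyhedral complex of piecewise constant curvature with finitely many isometry types of cells, and actions on complexes are by cellular isometries. Local finiteness is not assumed. For $k\leq n$, we view $\Aut(F_k)$ as a subgroup of $\Aut(F_n)$ fixing $x_{k+1},\dots,x_n$. Our main result reads as follows.

\begin{theorem}\label{main}
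Let $n\geq 5$ and $2\leq k\leq n/2$. Whenever $\Aut(F_n)$ acts on a $\CAT$ complex of dimension $d<2^{n-2k+1}$, the subgroup $\Aut(F_k)$ has a fixed point.
\end{theorem}

Bogopolski \cite{bo} and Culler--Vogtmann \cite{cv} proved that $\Aut(F_n)$, $n\geq 3$, has a fixed point in every action on a simplicial tree. Farb \cite{fa} introduced property $\mathrm{FA}_d$, the analogous property for $d$-dimensional $\CAT$ complexes. Bridson and Vogtmann (\cite{bv}, Question 13) asked for the least dimension of a complete $\CAT$ space on which $\mathrm{Out}(F_n)$ acts without a fixed point. Linear lower bounds for $\Aut(F_n)$ were obtained by Varghese \cite{var} and Bridson \cite{brhelly}, the latter being about $2n/3$. Chen, Zhang and Zhao \cite{czz} obtained linear bounds for automorphism groups of free products. Bridson \cite{brrh} showed that each Nielsen transformation is elliptic in any semisimple action when $n\geq 4$. Our starting point is the article of Ye \cite{ye} on the relative form of the problem. He proved that $\Aut(F_2)$ has a fixed point whenever $\Aut(F_n)$ acts on a complete $\CAT$ space of dimension at most $n-3$.

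All of these dimension bounds come from Helly's theorem, applied to finite or commuting subgroups, and the number of such subgroups available is linear in $n$. To compare them with Theorem \ref{main}, we use the version for complexes of Ye's definition.

\begin{definition}
A pair of groups $(G,H)$ with $H<G$ has the relative property $\mathrm{FA}_d$ if $H$ has a fixed point in every action of $G$ on a $\CAT$ complex of dimension at most $d$.
\end{definition}

\begin{corollary}\label{cor}
Let $n\geq 5$. The pair $(\Aut(F_n),\Aut(F_2))$ has the relative property $\mathrm{FA}_d$ for all $d<2^{n-3}$. For any $d\geq 1$, the pair $(\Aut(F_n),\Aut(F_k))$ has the relative property $\mathrm{FA}_d$ as soon as $n\geq 2k+\log_2 d$.
\end{corollary}

Theorem \ref{main} is deduced from two results on general $\CAT$ spaces, in which parabolic isometries are allowed. For $w\in F_k=\langle x_1,\dots,x_k\rangle$ and $i>k$, let $\rho_{i,w}$ be the automorphism that sends $x_i$ to $x_iw$ and fixes the other generators. Then
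\[
M_k=\{\rho_{n,w}\mid w\in F_k\}
\]
is a free group generated by $k$ Nielsen transformations. We say that a group with a finite generating set $S$ has \emph{almost fixed points} in $X$ if $\inf_{p\in X}\max_{s\in S}d(p,sp)=0$.

\begin{theorem}\label{alt}
Let $2\leq k\leq n/2$. Let $\Aut(F_n)$ act by isometries on a complete $\CAT$ space $X$ of dimension $d<2^{n-2k+1}$, and let $o\in X$. Then either $\Aut(F_k)$ has almost fixed points, or
\[
\limsup_{w\in F_k,\ |w|\to\infty}\frac{d(o,\rho_{n,w}o)}{\log|w|}>0 .
\]
\end{theorem}

The logarithm is sharp. On $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$ we have $d(o,\rho_{n,w}o)=O(\log|w|)$, while $\Aut(F_2)$ contains hyperbolic isometries. For $n\geq 9$ this space has dimension less than $2^{n-3}$. In particular, Theorem \ref{main} is false for general $\CAT$ spaces.

Theorem \ref{alt} also shows a difference between $\Aut(F_n)$ and mapping class groups. The latter act on the Weil--Petersson completions of Teichm\"uller spaces, whose dimensions are linear in the genus. There Dehn twists are elliptic, and pseudo-Anosov maps of subsurfaces are hyperbolic. An action of $\Aut(F_n)$ in which $M_2$ has a fixed point and some element of $\Aut(F_2)$ is hyperbolic requires dimension at least $2^{n-3}$.

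The second result has no bound on the dimension.

\begin{theorem}\label{free}
Let $\Aut(F_n)$ act by isometries on a complete $\CAT$ space $X$, let $o\in X$ and let $m\leq n-3$. Then $d(o,\rho_{n,w}o)/|w|\to 0$ as $|w|\to\infty$ in $F_m$. If $X$ is finite-dimensional, then $M_m$ has almost fixed points. The pair $(\Aut(F_n),M_m)$ has the relative property $\mathrm{FA}_d$ for every $d$.
\end{theorem}

The proof of Theorem \ref{alt} goes as follows. Suppose that both alternatives fail. The theorems of Izeki \cite{iz} and Karlsson--Margulis \cite{km} give two opposite points at infinity that are tracked by an orbit of $\Aut(F_k)$. Since $M_k$ grows slowly, these points do not depend on the choice of a complement of $F_k$ in $F_n$. It follows that two free factors give orthogonal pairs of points as soon as their bases together extend to a basis of $F_n$. At most $n/k$ factors of rank $k$ can have this property jointly, but $2^{n-2k+1}$ of them can have it pairwise. This is enough, because lines that span orthogonal flat planes in pairs force a flat of the corresponding dimension. Theorem \ref{free} rests on the relation used by Formanek and Procesi \cite{fp} to show that $\Aut(F_n)$ is not linear. Its proof is in the spirit of the arguments of Gersten \cite{ger} and Bridson \cite{brrh}.

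Our results are relative. We do not obtain a fixed point for the whole group $\Aut(F_n)$, and we do not settle the question of Bridson and Vogtmann. We also do not know whether any bound on the dimension is needed in Theorem \ref{main}.

\section{Notations and basic facts}

\subsection{$\CAT$ spaces}

Our general reference is \cite{bh}. Throughout, $X$ is a complete $\CAT$ space with a base point $o$. We write $\dim X$ for the geometric dimension. By Kleiner (\cite{kl}, Theorem A), it is the supremum of the covering dimensions of the compact subsets of $X$. It is thus at most the covering dimension of $X$, and our theorems hold for either notion. We have $\dim(\R\times Y)=\dim Y+1$. An ultralimit of $\CAT$ spaces of dimension at most $d$ is a complete $\CAT$ space of dimension at most $d$ (see \cite{cl}, Theorem 1.3, which characterizes this bound by Jung's inequality). The union of the lines parallel to a given line is a closed convex subset, which splits as $\R\times Y$ (\cite{bh}, II.2.14).

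The boundary $\partial X$ carries the angular metric $\angle(\xi,\eta)=\sup_{p\in X}\angle_p(\xi,\eta)$. If $c,c'$ are the rays from $o$ to $\xi,\eta$, then for $s,s'\geq 0$ we have (\cite{bh}, II.9.8)
\begin{equation}\label{cos}
\lim_{t\to\infty}\frac{d(c(st),c'(s't))^2}{t^2}=s^2+s'^2-2ss'\cos\angle(\xi,\eta).
\end{equation}
Let $b_\xi(p)=\lim_{t\to\infty}(d(p,c(t))-t)$ be the Busemann function. On the stabilizer of $\xi$, the number $\chi_\xi(g)=b_\xi(gp)-b_\xi(p)$ does not depend on $p$. It defines a homomorphism to $\R$ with $|\chi_\xi(g)|\leq d(o,go)$.

We say that a sequence $(p_t)_{t\in\mathbb{N}}$ \emph{tracks} $\xi$ with speed $a>0$ if $d(p_t,c(at))/t\to 0$. This does not depend on the choice of the ray $c$ representing $\xi$.

\begin{lemma}\label{track}
Let $\xi,\eta\in\partial X$ and $a>0$.

(1) If $(p_t)$ tracks $\xi$ and $g$ is an isometry with $d(gp_t,p_t)/t\to 0$, then $g\xi=\xi$.

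(2) If $d(o,p_t)/t\to a$ and $b_\xi(p_t)/t\to -a$, then $(p_t)$ tracks $\xi$ with speed $a$.

(3) If $(p_t)$ tracks $\eta$ and $b_\xi(p_t)$ is bounded, then $\angle(\xi,\eta)\leq\pi/2$.
\end{lemma}

\begin{proof}
Let $c$ be the ray from $o$ to $\xi$. For (1), the function $s\mapsto d(gc(s),c(s))$ is convex and sublinear, and therefore bounded.

For (2), put $s=-b_\xi(p_t)$, which is positive for large $t$. The point $c(s)$ is the projection of $o$ to the closed convex set $\{b_\xi\leq -s\}$, and this set contains $p_t$. Hence $d(p_t,c(s))^2\leq d(o,p_t)^2-s^2$. Now divide by $t^2$.

For (3), suppose that $\gamma=\angle_p(\xi,\eta)>\pi/2$ at some point $p$. Let $c_1,c_2$ be the rays from $p$ to $\xi,\eta$. Then $d(c_1(u),c_2(s))^2\geq u^2+s^2-2us\cos\gamma$. Letting $u\to\infty$, we get $b_\xi(c_2(s))\geq b_\xi(p)+s|\cos\gamma|$. So $b_\xi(p_t)$ grows linearly, a contradiction.
\end{proof}

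The next lemma is standard. It takes the place of Helly's theorem in our argument.

\begin{lemma}\label{orth}
Let $\xi_i^{\pm}\in\partial X$ for $1\leq i\leq N$. Suppose that $\angle(\xi_i^+,\xi_i^-)=\pi$ for each $i$, and that $\angle(\xi_i^{\epsilon},\xi_j^{\delta})=\pi/2$ for all $i\neq j$ and all signs $\epsilon,\delta$. Then $\dim X\geq N$.
\end{lemma}

\begin{proof}
Let $X_\infty$ be an ultralimit of the pointed spaces $(X,d/t,o)$ as $t\to\infty$. By (\ref{cos}), the rays from $o$ to $\xi_i^\pm$ define a geodesic line $L_i:\R\to X_\infty$, and
\[
d(L_i(s),L_j(s'))^2=s^2+s'^2\quad\text{for }i\neq j .
\]
We show by induction that a complete $\CAT$ space with $N$ such lines contains an isometric copy of $\R^N$. Since $\dim X_\infty\leq\dim X$, this proves the lemma.

Let $b^\pm$ be the two Busemann functions of $L_1$, normalized to vanish at $L_1(0)$. We have $b^++b^-\geq 0$ everywhere. By the displayed formula, $b^+(p)=b^-(p)=0$ for any point $p$ of $L_j$ with $j>1$. Along the ray from $p$ to either end of $L_1$, one of these functions decreases with unit speed, so the other increases with unit speed. Thus the two rays form a line parallel to $L_1$. Write the parallel set of $L_1$ as $\R\times Y$, with $\{0\}\times Y$ the zero set of $b^+$. Then $L_2,\dots,L_N$ lie in $\{0\}\times Y$, and by induction $Y$ contains $\R^{N-1}$.
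\end{proof}

The following is the only special property of complexes that we use.

\begin{lemma}\label{gap}
If a finitely generated group acting on a $\CAT$ complex has almost fixed points, then it has a fixed point.
\end{lemma}

\begin{proof}
Let $N$ be the dimension of the complex, and pass to the barycentric subdivision. Let $t_v$ be the barycentric coordinate of a vertex $v$, extended by zero outside its star. As there are finitely many shapes, all the functions $t_v$ are $L$-Lipschitz for some $L>0$. Choose a point $p$ that is moved less than $1/(L(N+1))$ by each generator $s$, and a vertex $v$ with $t_v(p)\geq 1/(N+1)$. Since $t_{sv}(sp)=t_v(p)$, we get $t_{sv}(p)>0$. So $v$ and $sv$ lie in a common simplex of the subdivision. They are barycenters of cells of the same dimension, and hence $sv=v$.
\end{proof}

\subsection{Automorphisms of free groups}\label{autsec}

We compose automorphisms as functions. Let $\rho_{ij}$ be the Nielsen transformation $x_i\mapsto x_ix_j$ and let $\varepsilon_i$ be the inversion $x_i\mapsto x_i^{-1}$. These elements generate $\Aut(F_n)$, and the $\rho_{ij}$ are all conjugate. For $i>m$, the map $w\mapsto\rho_{i,w}$ is a homomorphism on $F_m$, and
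\begin{equation}\label{conj}
h^{-1}\rho_{i,w}h=\rho_{i,h^{-1}(w)}\quad\text{for }h\in\Aut(F_m).
\end{equation}

For $r\geq 0$ and $k\geq 1$ with $r+k\leq n$, put
\[
G(r,k)=\langle\rho_{ij},\varepsilon_i\mid r<i\leq r+k,\ 1\leq j\leq r+k,\ j\neq i\rangle<\Aut(F_{r+k}).
\]
Thus $G(0,k)=\Aut(F_k)$. We also write $K_m=G(m,n-m)$.

We identify $g\in\Aut(F_n)$ with the ordered basis $(g(x_1),\dots,g(x_n))$. Each of the following moves changes $g$ by right multiplication with an element of $K_m$:
\begin{itemize}
\item permuting or inverting some of the last $n-m$ entries;
\item multiplying one of the last $n-m$ entries, on either side, by a word in the other $n-1$ entries.
\end{itemize}

\section{Basic facts on the growth of orbits}

Let $H$ be a group acting by isometries on $X$, with a finite symmetric generating set $S$ containing $1$. By subadditivity, the limit
\[
\ell(S)=\lim_{t\to\infty}\frac1t\max_{h\in S^t}d(o,ho)
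\]
exists and equals the infimum over $t$. It does not depend on $o$. This is the asymptotic joint displacement of Breuillard and Fujiwara \cite{bf}. We call the action \emph{sublinear} if $\ell(S)=0$. We need the following two theorems.

\begin{theorem}[Izeki \cite{iz}]\label{izeki}
Suppose that $X$ is finite-dimensional, that $H$ fixes no point of $\partial X$, and that the random walk with steps uniformly distributed on $S$ has zero rate of escape in $X$. Then $H$ preserves a convex subset of $X$ isometric to a Euclidean space (possibly a point).
\end{theorem}

\begin{theorem}[Karlsson--Margulis \cite{km}]\label{kmthm}
Let $s_0,s_1,\dots$ be a stationary ergodic sequence of random elements of $S$, and let $p_t=s_0\cdots s_{t-1}o$. If $a=\lim_t\mathbb{E}\,d(o,p_t)/t$ is positive, then almost surely $(p_t)$ tracks a point of $\partial X$ with speed $a$.
\end{theorem}

The next lemma follows the method of Izeki and Karlsson \cite{ik}; see also \cite{bf} for Euclidean spaces. We include a proof of the form that we need.

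\begin{lemma}\label{sublin}
If $X$ is finite-dimensional and the action of $H$ is sublinear, then $H$ has almost fixed points.
\end{lemma}

\begin{proof}
First let $X$ be a Euclidean space with origin $o$, and write $\lambda(h)$ for the linear part of $h$. We show that the orbit of $o$ is bounded, so that there is a fixed point. Choose a finite set $Q\subset H$ such that $\lambda(Q)$ is $1/2$-dense in $\lambda(H)$ for the operator norm. Put $R=\max_{q\in Q}|qo|$. If the orbit is unbounded, there is $g\in H$ such that $v=go$ has norm at least $2R+2$. Define $h_0=1$ and $h_{j+1}=h_jgq_j$, where $q_j\in Q$ is chosen so that $\|\lambda(h_{j+1})-I\|\leq 1/2$. Then
\[
\langle h_{j+1}o-h_jo,\ v/|v|\rangle\geq |v|/2-R\geq 1 .
\]
So $|h_jo|\geq j$, while $h_j$ has word length $O(j)$. This contradicts sublinearity.

In general we use induction on $\dim X$, the case of a point being trivial. If $H$ fixes no point of $\partial X$, we apply Theorem \ref{izeki} and the Euclidean case.

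Suppose that $H$ fixes the endpoint of a ray $c$ issuing from $o$. Then $d(hc(t),c(t))\leq d(ho,o)$ for all $h\in H$ and $t\geq 0$. Therefore $H$ acts sublinearly on an ultralimit $X'$ of the pointed spaces $(X,c(j))$, $j\in\mathbb{N}$. The formula $L(t)=(c(j+t))_j$ defines a line in $X'$, and $d(hL(t),L(t))$ is bounded in $t$ for each $h$. So $H$ preserves the parallel set $\R\times Y$ of $L$, and acts by translations on $\R$ and by isometries on $Y$. Both actions are sublinear, and thus the translations are trivial. Since $\dim Y<\dim X$, the group $H$ has almost fixed points in $Y$. It then has almost fixed points in $X'$. As $S$ is finite, it has almost fixed points in $X$.
\end{proof}

\begin{lemma}\label{ends}
If the action of $H$ is not sublinear, then there are $a>0$, elements $h_t^\pm\in S^t$ $(t\in\mathbb{N})$ and points $\xi^\pm\in\partial X$ such that $(h^\pm_to)$ tracks $\xi^\pm$ with speed $a$, and $\angle(\xi^+,\xi^-)=\pi$.
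\end{lemma}

\begin{proof}
Let $T$ be the shift on $\Omega=S^{\mathbb{Z}}$. For $\omega\in\Omega$, put
\[
h_t^+=\omega_0\cdots\omega_{t-1},\qquad h_t^-=\omega_{-1}^{-1}\cdots\omega_{-t}^{-1},\qquad f_t(\omega)=d(o,h_t^+o).
\]
The functions $f_t$ are continuous, $f_t/t$ is uniformly bounded, and $f_{s+t}\leq f_s+f_t\circ T^s$.

Choose $\omega^{(t)}$ with $f_t(\omega^{(t)})\geq t\,\ell(S)$. Let $\nu$ be a weak limit point of the measures $\frac1t\sum_{i=0}^{t-1}\delta_{T^i\omega^{(t)}}$. It is $T$-invariant. Fix $q\geq 1$, cut a word of length $t$ into blocks of length $q$, and average over the $q$ possible offsets. This gives
\[
f_t\leq\frac1q\sum_{i=0}^{t-1}f_q\circ T^i+C_q,
\]
with $C_q$ independent of $t$. Hence $\int f_q\,d\nu\geq q\,\ell(S)$ for all $q$. Replacing $\nu$ by a suitable ergodic component, we may assume that $\nu$ is ergodic and that $a=\lim_t\frac1t\int f_t\,d\nu>0$.

We have $d(o,h_t^-o)=f_t(T^{-t}\omega)$. So Theorem \ref{kmthm}, applied in both directions, shows that for almost every $\omega$ the sequences $(h_t^\pm o)$ track points $\xi^\pm$ with the same speed $a$. By (\ref{cos}),
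\[
\frac1t f_{2t}(T^{-t}\omega)=\frac1t d(h_t^-o,h_t^+o)\longrightarrow 2a\sin\frac{\angle(\xi^+,\xi^-)}{2}
\]
almost surely. The integral of the left side tends to $2a$. By bounded convergence, the angle is almost surely $\pi$.
\end{proof}

\section{Actions of free groups of Nielsen transformations}

In this section we prove Theorem \ref{free}. The group $\Aut(F_n)$ contains a direct product of two copies of $M_m$ whose diagonal is conjugate to a factor. If the orbits grew linearly, the diagonal would have to move faster than the factor.

\medskip

\begin{proof}[Proof of Theorem \ref{free}]
By Lemmas \ref{sublin} and \ref{gap}, it suffices to show that the action of $M_m$ is sublinear. For $w\in F_m$, put
\[
\alpha_w=\rho_{n,w},\qquad\beta_w=\rho_{n-1,w},\qquad\gamma_w=\rho_{n-2,w}.
\]
These give three commuting copies of $F_m$. Let $\theta$ be the Nielsen transformation $x_{n-1}\mapsto x_{n-1}x_n$, and let $\theta'$ be $x_{n-1}\mapsto x_{n-1}x_{n-2}$. Evaluating on the generators, we find
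\begin{equation}\label{fp}
\alpha_w\beta_w=\theta^{-1}\alpha_w\theta,\qquad\gamma_w\beta_w=\theta'^{-1}\gamma_w\theta'.
\end{equation}

Suppose that the action is not sublinear. By Lemma \ref{ends}, there are $w_t\in F_m$ such that $(\alpha_{w_t}o)$ tracks a point $\xi$ with speed $a>0$. By Lemma \ref{track} (1), the centralizer of $M_m$ fixes $\xi$. This centralizer contains $\beta_w$, $\gamma_w$ and $\theta'$. The second relation in (\ref{fp}) then gives
\begin{equation}\label{chi}
\chi_\xi(\beta_w)=0\quad\text{for all }w\in F_m.
\end{equation}

Put $p_t=\beta_{w_t}\alpha_{w_t}o$. By (\ref{chi}), we have $b_\xi(p_t)/t=b_\xi(\alpha_{w_t}o)/t\to -a$. By the first relation in (\ref{fp}), $d(o,p_t)$ differs from $d(o,\alpha_{w_t}o)$ by at most $2d(o,\theta o)$. So $d(o,p_t)/t\to a$, and Lemma \ref{track} (2) shows that $(p_t)$ tracks $\xi$.

The transposition $\tau$ of $x_{n-1}$ and $x_n$ commutes with every $\beta_w\alpha_w$. Hence $d(\tau p_t,p_t)$ is constant, and $\tau$ fixes $\xi$. Being of finite order, $\tau$ preserves $b_\xi$. Since $\beta_w=\tau\alpha_w\tau$, we obtain
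\[
b_\xi(\beta_{w_t}o)=b_\xi(\alpha_{w_t}\tau o)\longrightarrow-\infty .
\]
This contradicts (\ref{chi}).
\end{proof}

\section{Actions of $\Aut(F_n)$ on $\CAT$ spaces}

We treat all the groups $G(r,k)$ at once; Theorems \ref{main} and \ref{alt} concern the case $r=0$. In this section we fix $r\geq 0$ and $k\geq 1$ with $r+2k\leq n$, and put
\[
m=r+k,\qquad q=n-r-2k+1 .
\]
Let $\sigma$ be the involution that exchanges $x_{r+l}$ with $x_{m+l}$ for $1\leq l\leq k$ and fixes the other generators. Looking at generators, we see that
\begin{equation}\label{swap}
\sigma\,G(r,k)\,\sigma\subseteq K_m .
\end{equation}
The following lemma provides the exponential family of free factors.

\begin{lemma}\label{family}
There are automorphisms $g_I\in\Aut(F_n)$, indexed by the subsets $I\subseteq\{1,\dots,q\}$, such that $g_I^{-1}g_J\in K_m\sigma K_m$ whenever $I\neq J$.
\end{lemma}

\begin{proof}
Write $y_i=x_{m+i}$ for $1\leq i\leq n-m=q+k-1$. For $I=\{i_1<\dots<i_s\}$ and $1\leq l\leq k$, put
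\[
y_{I,l}=y_{i_1+l-1}\,y_{i_2+l-1}\cdots y_{i_s+l-1}.
\]
Let $g_I$ send $x_{r+l}$ to $x_{r+l}\,y_{I,l}$ for $1\leq l\leq k$, and fix the other generators.

Let $I\neq J$. Put $u_l=g_I(x_{r+l})$ and $v_l=g_J(x_{r+l})$, and write $\mathbf{x}=(x_1,\dots,x_r)$. As ordered bases, $g_I=(\mathbf{x},\mathbf{u};\mathbf{y})$ and $g_J=(\mathbf{x},\mathbf{v};\mathbf{y})$, where the semicolon follows the $m$-th entry.

Let $j$ be the least element of the symmetric difference of $I$ and $J$. In the word
\[
e_l=u_l^{-1}v_l=y_{I,l}^{-1}\,y_{J,l},
\]
the letters coming from elements of $I$ and $J$ less than $j$ cancel. Thus
\[
e_l=A_l\,y_{j+l-1}^{\pm1}\,B_l,
\]
where $A_l,B_l$ are words in the letters $y_i$ with $i>j+l-1$.

In both bases, replace the entry $y_{j+l-1}$ by $e_l$, for $l=1,\dots,k$ in this order. At step $l$, the letters $y_i$ with $i>j+l-1$ are still entries of the basis. So each step is a composition of the moves listed in Section \ref{autsec}. Next, replace $e_l$ by $u_le_l=v_l$ in the first basis, and by $v_le_l^{-1}=u_l$ in the second. Let $\mathbf{z}$ be the list of the remaining letters $y_i$. After permuting the last $n-m$ entries, we obtain $\kappa,\kappa'\in K_m$ with
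\[
g_I\kappa=(\mathbf{x},\mathbf{u};\mathbf{v},\mathbf{z}),\qquad g_J\kappa'=(\mathbf{x},\mathbf{v};\mathbf{u},\mathbf{z}).
\]
Hence $g_J\kappa'=g_I\kappa\sigma$, as required.
\end{proof}

\begin{theorem}\label{general}
Let $\Aut(F_n)$ act by isometries on a complete $\CAT$ space $X$ with $\dim X<2^{q}$. Suppose that
\begin{equation}\label{sublog}
d(o,\rho_{n,w}o)/\log|w|\to 0\quad\text{as }|w|\to\infty\text{ in }F_m .
\end{equation}
Then $G(r,k)$ has almost fixed points.
\end{theorem}

\begin{proof}
Let $S$ consist of $1$, the defining generators of $G(r,k)$ and their inverses. By Lemma \ref{sublin}, it suffices to show that the action of $G(r,k)$ is sublinear. Suppose that it is not, and let $h_t^\pm$ and $\xi^\pm$ be given by Lemma \ref{ends}.

\emph{Step 1: $K_m$ fixes $\xi^+$ and $\xi^-$.} The generators $\varepsilon_i$ and $\rho_{ij}$ with $i,j>m$ commute with $G(r,k)$, so they fix $\xi^\pm$ by Lemma \ref{track} (1). The remaining generators are the $\rho_{ij}$ with $j\leq m<i$. For $h\in S^t$, the word $h^{-1}(x_j)\in F_m$ has length at most $2^t$. By (\ref{conj}),
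\[
d(\rho_{ij}ho,ho)=d(\rho_{i,h^{-1}(x_j)}o,o)\leq\max_{w\in F_m,\,|w|\leq 2^t}d(\rho_{i,w}o,o).
\]
A permutation independent of $w$ conjugates $\rho_{i,w}$ to $\rho_{n,w}$. So by (\ref{sublog}), the right side divided by $t$ tends to zero. Lemma \ref{track} (1) applies again.

\emph{Step 2: $K_m$ preserves $b_{\xi^+}$ and $b_{\xi^-}$.} The characters $\chi_{\xi^\pm}$ vanish on the involutions $\varepsilon_i$. Any other generator $g$ of $K_m$ is conjugate in $\Aut(F_n)$ to $\rho_{n,x_1}$. By (\ref{sublog}), we have $|\chi_{\xi^\pm}(g)|\leq d(o,g^to)/t\to 0$.

\emph{Step 3: $\angle(\xi^\epsilon,\sigma\xi^\delta)=\pi/2$ for all signs $\epsilon,\delta$.} The sequence
\[
\sigma h_t^\delta o=(\sigma h_t^\delta\sigma)\,\sigma o
\]
tracks $\sigma\xi^\delta$. By (\ref{swap}) and Step 2, both Busemann functions $b_{\xi^\pm}$ are constant along it. By Lemma \ref{track} (3), both $\angle(\xi^+,\sigma\xi^\delta)$ and $\angle(\xi^-,\sigma\xi^\delta)$ are at most $\pi/2$. Their sum is at least $\angle(\xi^+,\xi^-)=\pi$, so both equal $\pi/2$.

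\emph{Step 4: the dimension count.} Put $\xi_I^\pm=g_I\xi^\pm$, with $g_I$ as in Lemma \ref{family}. Then $\angle(\xi_I^+,\xi_I^-)=\pi$. For $I\neq J$, write $g_I^{-1}g_J=\kappa\sigma\kappa'$ with $\kappa,\kappa'\in K_m$. By Steps 1 and 3,
\[
\angle(\xi_I^\epsilon,\xi_J^\delta)=\angle(\kappa^{-1}\xi^\epsilon,\sigma\kappa'\xi^\delta)=\angle(\xi^\epsilon,\sigma\xi^\delta)=\pi/2 .
\]
Lemma \ref{orth} gives $\dim X\geq 2^q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
This is Theorem \ref{general} with $r=0$.
\end{proof}

\begin{theorem}\label{relative}
Suppose that $r+2k\leq n$ and $r+k\leq n-3$. Whenever $\Aut(F_n)$ acts on a $\CAT$ complex of dimension $d<2^{n-r-2k+1}$, the subgroup $G(r,k)$ has a fixed point.
\end{theorem}

\begin{proof}
By Theorem \ref{free}, the group $M_m$ has a fixed point. Its orbits are therefore bounded, and (\ref{sublog}) holds. By Theorem \ref{general}, the group $G(r,k)$ has almost fixed points. Lemma \ref{gap} gives a fixed point.
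\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} and Corollary \ref{cor}]
If $n\geq 5$ and $k\leq n/2$, then $k\leq n-3$. So Theorem \ref{main} is the case $r=0$ of Theorem \ref{relative}. The first claim of the corollary is the case $k=2$. For the second, note that $n\geq 2k+\log_2d$ implies $k\leq n/2$ and $2^{n-2k+1}\geq 2d>d$. The case $k=1$ is trivial, since $\Aut(F_1)$ is finite.
\end{proof}

\section{Generalizations}

Theorem \ref{relative} gives fixed points for much larger subgroups, which are the analogs of groups of block triangular matrices. We use the fact that $G(r,k)$ is the full group of automorphisms of $F_{r+k}$ fixing $x_1,\dots,x_r$ (see Wade \cite{wade}).

\begin{theorem}\label{flag}
Let $0=m_0<m_1<\dots<m_s\leq n-3$, and let $P<\Aut(F_{m_s})$ be the group of automorphisms preserving each $F_{m_i}$. Suppose that $d\geq 1$ and that
\[
2m_i-m_{i-1}+\log_2d\leq n\quad\text{for }1\leq i\leq s .
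\]
Then $(\Aut(F_n),P)$ has the relative property $\mathrm{FA}_d$.
\end{theorem}

\begin{proof}
Let $P_i<\Aut(F_{m_i})$ be the group of automorphisms preserving $F_{m_1},\dots,F_{m_i}$, with $P_0=1$. Restriction to $F_{m_{i-1}}$ gives a splitting
\[
P_i=G(m_{i-1},m_i-m_{i-1})\rtimes P_{i-1}.
\]
The first factor has bounded orbits by Theorem \ref{relative}, and the second has bounded orbits by induction. Every element of $P_i$ is a product of one element of each factor, so $P_i$ has bounded orbits. Thus $P=P_s$ has a fixed point (\cite{bh}, II.2.8).
\end{proof}

For example, when $d$ is polynomial in $n$, the successive blocks can have sizes close to $n/2,n/4,n/8,\dots$, and they cover all but $O(\log n)$ of the generators.

\begin{remark}
The complex structure was used only through Lemma \ref{gap}. Therefore Theorems \ref{main}, \ref{relative} and \ref{flag} hold, with the same dimension bounds, for every isometric action on a complete $\CAT$ space in which finitely generated subgroups with almost fixed points have fixed points. Since an action of $\mathrm{Out}(F_n)$ is also an action of $\Aut(F_n)$, all our results apply to the images of these subgroups in $\mathrm{Out}(F_n)$.
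\end{remark}

\end{document}
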